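\documentclass[aps,prb,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{A sharp criterion for first-order transitions in the Potts model on hierarchical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $q$-state Potts ferromagnet is considered on general hierarchical lattices whose cells of level $l$ are attached to their surroundings through at most $k_l$ sites. For every real $q>2$ it is proved that a latent heat is possible if and only if $\sum_l q^{-k_l/2}$ converges. When the series diverges, latent heat is absent for arbitrary bounded couplings, with or without self-similarity. For bounded $k_l$ an explicit bound on the heat capacity index is obtained, and its order in $q$ is shown to be optimal. On arbitrary graphs the threshold for latent heat is a treewidth of order $\ln\ln n$ for subgraphs with $n$ bonds. The average coordination number does not determine the transition order.
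\end{abstract}

\maketitle

Hierarchical lattices entered statistical mechanics as the graphs on which the Migdal-Kadanoff recursion is exact \cite{BO}. The construction was soon extended to more general cells and to noniterated bonds \cite{GK}, and these lattices became standard solvable models of inhomogeneous media. Their cells are joined through a few sites only. On finitely ramified fractals with bounded coordination numbers this precludes ordering at positive temperature \cite{GMA}. Hierarchical lattices, however, may have unbounded coordination numbers and can order.

The order of the transition is a more delicate matter. On the square lattice the Potts model has a latent heat for $q>4$ \cite{Baxter}. Timonin \cite{T} studied the lattices obtained by repeatedly replacing each bond with $n$ parallel chains of $m$ bonds. He found a second-order transition for every $q$ and calculated its indexes. He also asked which structures suppress first-order transitions, and proposed as a criterion that the average coordination number $\bar z$ be less than 4.

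Later work has treated random couplings at large $q$ \cite{IT} and the renormalization maps of general cells \cite{DSM}. For percolation ($q=1$), uniqueness and continuity of the transition and the existence of several indexes were recently proved for general generators with two basic sites \cite{ABMT}; see also Ref.~\onlinecite{N}. First-order Potts transitions appear in Migdal-Kadanoff schemes when effective vacancies are added to the recursion \cite{AB}. Yet we know of no general condition on the cells which decides whether the Potts ferromagnet itself can have a latent heat. For spin chains, conditions for the absence of a transition are classical \cite{Ruelle}, and Dyson found a doubly logarithmic borderline for their ordering \cite{Dyson}. Those conditions limit the interaction energy across a cut, which here may grow as a power of the cell size.

Here we obtain such a condition and prove that it is exact. If cells of level $l$ have at most $k_l$ basic sites, then for $q>2$ a latent heat is possible precisely when
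\begin{equation}
\sum_l q^{-k_l/2}<\infty \label{crit}
\end{equation}
(Theorems 1 and 2). The lattices of Ref.~\onlinecite{T} have $k_l=2$, whereas the borderline is $k_l\sim2\ln l/\ln q$. We then bound the heat capacity index for all lattices with bounded $k_l$ and boundedly many noniterated bonds per step (Theorem 3). We also find the order parameter index for general bond substitutions and all $q\ge1$ (Theorem 4). Finally we give a criterion for graphs with no prescribed hierarchy (Theorem 5).

\section{Geometry of the lattices and definition of the model}

Fix integers $B\ge2$, $k_l\ge2$ and $x_l\ge0$. A cell of level 0 is a graph with at least one and at most $x_0$ bonds. At most $k_0$ of its sites are called basic, and the rest inner. A cell of level $l$ is a union of $B$ cells of level $l-1$, not necessarily equal, and of at most $x_l$ additional bonds, whose ends may be new sites. These parts have no common bonds. An inner site of a subcell belongs to no other part and remains inner. At most $k_l$ of the other sites are declared basic. A hierarchical lattice is a sequence of cells with $l\to\infty$, and we always require
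\[
\tau_j=\sum_{i>j}x_iB^{-i}<\infty .
\]
A cell of level $l$ then has between $B^l$ and $(x_0+\tau_0)B^l$ bonds. At most $\tau_jB^l$ of them lie outside its $B^{l-j}$ subcells of level $j$. All bond substitution lattices have $k_l=2$, while the Sierpinski gasket and the Apollonian network have $k_l=3$.

Let $K$ be the inverse temperature and $J_e\in[0,1]$ arbitrary couplings, so that dilution is allowed. We use the random-cluster form of the partition function, valid for real $q>0$,
\[
Z=\sum_\omega q^{{\rm cl}(\omega)}\prod_e v_e^{\omega_e},\qquad v_e=e^{KJ_e}-1 .
\]
Here $\omega_e=1$ for an open bond, $\omega_e=0$ for a closed one, and ${\rm cl}(\omega)$ is the number of clusters. Put
\[
\psi_l=B^{-l}\ln Z_l,\qquad u_l=d\psi_l/dK ,
\]
so that $-u_l$ is the normalized energy. The lattice has a \emph{latent heat} at $K_0$ if a limit $\psi$ of the $\psi_l$, possibly along a subsequence, has unequal one-sided derivatives there.

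Throughout, $K$ lies in a compact interval $I\subset(0,\infty)$, and $c,C$ denote positive constants independent of the size of the graph. For a set of bonds $A$ let
\[
X_A=\sum_{e\in A}a_e\omega_e,\qquad a_e=\frac{d\ln v_e}{dK}=\frac{J_e}{1-e^{-KJ_e}},
\]
with $a_e=1/K$ if $J_e=0$. Then $d\ln Z/dK=\langle X\rangle$, where $X$ includes all bonds. With $a=1+1/\min I$ we have $1/K\le a_e\le a$ and $|da_e/dK|\le K^{-2}\le a^2$.

Each set $A$ will come with a set $\partial A$ of boundary sites; for a cell these are the basic sites. A boundary condition is a partition $\xi$ of $\partial A$, and $\phi_A^\xi$ is the measure in which the sites of each class of $\xi$ are identified. The free condition ($f$) identifies none of them, and the wired condition ($w$) all.

For $q\ge1$ we use the following standard facts \cite{Grimmett}. The measures $\phi_A^\xi$ satisfy the FKG inequality and increase stochastically with $K$ and with coarsening of $\xi$. Stochastically ordered measures admit a monotone coupling. Given all other bonds, $e$ is open with probability between $v_e/(v_e+q)$ and $v_e/(v_e+1)$.

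Finally, consider a subgraph attached through two sites only, and call it open if it connects them. It is equivalent to one bond of weight $qZ_{\rm open}/Z_{\rm closed}$, where the restricted partition functions have free boundary conditions. The quantities $1+v$ multiply in parallel, and $1+q/v$ multiply in series.

\section{Correlations between cells and recurrence relations for energy fluctuations}

By a \emph{state} of $A$ we mean a joint law of $(\xi,\omega)$ in which $\xi$ has any distribution and $\omega$, given $\xi$, has the law $\phi_A^\xi$. Let $D(A)$ be the supremum of the standard deviation of $X_A$ over all states and all $K\in I$.

This one quantity controls the dependence of the energy on both the boundary condition and the temperature. Put $U^\xi=\phi_A^\xi(X_A)$. In the equal mixture of $\xi$ and $\xi'$ the variance of $X_A$ is at least $(U^\xi-U^{\xi'})^2/4$, so $|U^\xi-U^{\xi'}|\le2D(A)$. Also $dU^\xi/dK={\rm Var}\,X_A+\langle dX_A/dK\rangle$. Hence any two states, taken at $K$ and $K'$, obey
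\begin{multline}
|\langle X_A\rangle_K-\langle X_A\rangle_{K'}|\le2D(A)\\
+\left[D(A)^2+a^2|A|\right]|K-K'| . \label{piece}
\end{multline}

Now let $A_1\subset A$. Suppose that $\partial A_1$ has $k\ge1$ sites and includes each site of $A_1$ which lies in $\partial A$ or on a bond of $A\setminus A_1$. In a state of $A$, denote by $\omega_1$ the configuration on $A_1$, and by $y$ the pair formed by $\xi$ and the remaining configuration. They induce partitions $\pi(\omega_1)$ and $\chi(y)$ of $\partial A_1$. Given $y$, the law of $\omega_1$ is $\phi_{A_1}^{\chi(y)}$. So a state of $A$ induces a state of $A_1$, and
\[
P(\omega_1,y)=F(\omega_1)\,G(y)\,q^{|\pi\vee\chi|},
\]
where $\vee$ is the finest common coarsening and $|\cdot|$ counts classes.

For two pairs of positive probability,
\[
\frac{P(\omega_1,y)P(\omega_1',y')}{P(\omega_1,y')P(\omega_1',y)}=q^E,
\]
\[
E=|\pi\vee\chi|+|\pi'\vee\chi'|-|\pi\vee\chi'|-|\pi'\vee\chi| .
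\]
Let $\Pi=\pi\vee\chi\vee\pi'\vee\chi'$. Each subtracted term is at least $|\Pi|$. A partition with $i$ classes is generated by $k-i$ identifications, and by no fewer. Therefore
\[
k-|\Pi|\le(k-|\pi\vee\chi|)+(k-|\pi'\vee\chi'|).
\]
It follows that $E\le k-|\Pi|\le k-1$. Exchanging $y$ and $y'$ gives $|E|\le k-1$.

We next use the contraction argument of Birkhoff and Hopf \cite{Hopf}. Put $Q=\max(q,1/q)$. Changing $y$ changes the conditional odds of any event for $\omega_1$ by a factor of at most $Q^{k-1}$. Two probabilities with this odds ratio differ by at most
\[
\rho(k)=\frac{Q^{(k-1)/2}-1}{Q^{(k-1)/2}+1}.
\]
Thus conditional averaging given $y$ contracts the oscillation (maximum minus minimum) of a function of $\omega_1$ by the factor $\rho(k)$. The same holds with the two variables exchanged. The product of these two averaging operators is self-adjoint on functions of $\omega_1$ with mean zero. Applying the contraction to an eigenfunction shows that its eigenvalues are at most $\rho(k)^2$. Consequently, for any functions $Y_1(\omega_1)$ and $Y_2(y)$,
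\begin{equation}
|{\rm Cov}(Y_1,Y_2)|\le\rho(k)\sqrt{{\rm Var}\,Y_1\,{\rm Var}\,Y_2}. \label{corr}
\end{equation}
The bound does not depend on the couplings or the coordination numbers. It remains valid if $\partial A_1$ has fewer than $k$ sites, and
\begin{equation}
1-\rho(k)\ge Q^{-(k-1)/2}. \label{gap}
\end{equation}

Let $D_l$ be the supremum of $D(A)$ over cells of level $l$. Applying Eq.~(\ref{corr}) to each pair of subcells gives the recurrence relation
\begin{equation}
\begin{gathered}
D_{l+1}\le\Lambda(k_l)D_l+a\,x_{l+1},\\
\Lambda(k)=\sqrt{B+B(B-1)\rho(k)}<B .
\end{gathered}\label{rec}
\end{equation}
For $d_l=D_l/B^l$ and $l>j$ it yields
\[
d_l\le d_j\prod_{i=j}^{l-1}\left[1-\frac{B-1}{B}\bigl(1-\rho(k_i)\bigr)\right]^{1/2}+a\tau_j .
\]
If $\sum Q^{-k_l/2}=\infty$, the product tends to zero by Eq.~(\ref{gap}). Letting $l\to\infty$ and then $j\to\infty$, we get $d_l\to0$.

Summing Eq.~(\ref{piece}) over the subcells of level $j$, we have for every $l\ge j$
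\begin{multline}
|u_l(K)-u_l(K')|\le2d_j+a\tau_j\\+\left(B^jd_j^2+C\right)|K-K'| . \label{mod}
\end{multline}
The first two terms are arbitrarily small for large $j$. The $u_l$ are also uniformly bounded, so the Arzel\`a-Ascoli theorem applies. Thus we have proved the first half of the criterion.

\begin{theorem}
Let $q>0$ and $\sum_lQ^{-k_l/2}=\infty$. For any cells and any couplings $J_e\in[0,1]$, the functions $u_l$ are equicontinuous on compact subsets of $(0,\infty)$. Every limit $\psi$ is continuously differentiable, and there is no latent heat.
\end{theorem}

\section{Hierarchical lattices with latent heat}

Now fix a real $q>2$ and suppose that Eq.~(\ref{crit}) holds. We shall join subcells through a \emph{switch}, a graph which with high probability connects either all of its ports or no two of them. Such graphs were introduced by Goldberg and Jerrum \cite{GJ} in a proof of computational hardness. We first derive their properties in the form needed here.

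Consider the complete graph on $M$ sites with $p=v/(1+v)$. Let
\[
g_c=2\,\frac{q-1}{q-2}\ln(q-1).
\]
The inequality $2x\ln x<x^2-1$ for $x=q-1>1$ shows that $g_c<q$. Fix $g_*\in(g_c,q)$. We use two results of Ref.~\onlinecite{BGJ}.

(i) For $p=g_*/M$ and some $\delta>0$, the size $S$ of the largest cluster is at least $\delta M$ with probability tending to one.

(ii) Color the clusters red independently with probability $1/q$. Given the set of red sites, the red graph is ordinary percolation with parameter $p$.

Reduce $\delta$ so that $g_*(1/q+2\delta)<1$, and let $p\le g_*/M$. In a configuration with $S<\delta M$, a chosen largest cluster is red with probability $1/q$. Independently, by Markov's inequality, the other red clusters have at most $(1/q+\delta)M$ sites with probability at least $q\delta/(1+q\delta)$. Percolation on at most $(1/q+2\delta)M$ sites is uniformly subcritical, so its cluster sizes have an exponential tail. By (ii),
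\begin{equation}
P(M^{1/3}<S<\delta M)\le CMe^{-cM^{1/3}}. \label{medium}
\end{equation}

The switch consists of this complete graph, its core, and $t$ further sites, its ports, where $2\le t\le M^{1/24}$. Each port is joined to each core site by a bond of weight $v_*=M^{-3/4}$. The switch is \emph{on} if its own open bonds connect all ports, \emph{off} if they connect no two ports, and \emph{mixed} otherwise.

Impose any boundary condition $\xi$ on the ports. Summation over the port bonds multiplies the weight of a core configuration by a factor between $q^{|\xi|}$ and $q^{|\xi|}(1+v_*)^{tM}$. Hence the probability in Eq.~(\ref{medium}) grows by a factor of at most $\exp(M^{7/24})$, and stays smaller than any power of $1/M$.

Given a core configuration with $S\ge\delta M$, the switch fails to be on with probability at most $t\exp[-\delta Mv_*/(v_*+q)]$. Given one with $S\le M^{1/3}$, it fails to be off only if a core cluster is attached to two ports. This has probability at most
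\[
t^2v_*^2\,MS\le t^2M^{-1/6}\le M^{-1/12}.
\]
Also, the core stochastically dominates the isolated complete graph, so (i) still applies. Thus for $M$ above a constant $M_*(q)$, and for every $\xi$,
\begin{equation}
\begin{aligned}
P({\rm mixed})&\le2M^{-1/12}, &&0\le p\le g_*/M,\\
P({\rm on})&\le M^{-1/12}, &&p=0,\\
P({\rm on})&\ge1/2, &&p=g_*/M .
\end{aligned}\label{switch}
\end{equation}

The switch can be made of bonds with $J_e=1$ at any prescribed $K_0$. Put $v_0=e^{K_0}-1$. A chain of $m$ bonds has weight $v^{(m)}=q/[(1+q/v_0)^m-1]$, and $n$ parallel chains have weight $(1+v^{(m)})^n-1$. For small $\zeta$ choose $m=O(\ln\zeta^{-1})$ with $c\zeta\le v^{(m)}\le\zeta/2$. By varying $n$ we approximate any weight in $[0,1]$ within $\zeta$, using at most $C\zeta^{-2}$ bonds. For any event $H$,
\[
\left|\partial P(H)/\partial v_e\right|=|{\rm Cov}(1_H,\omega_e)|/v_e\le1 .
\]
The switch has at most $M^2$ bonds. Taking $\zeta=M^{-3}$ and increasing $M_*$ if necessary, we change all probabilities by at most $1/M$ and use at most $CM^8$ bonds.

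We now build the lattice. Replace $k_l$ by the smaller of $k_l$ and $\lceil2+4\log_q(l+1)\rceil$, which preserves Eq.~(\ref{crit}), and put
\[
\epsilon_l=q^{-(k_l-1)/2}.
\]
The cell of level 0 is one bond. The cell of level $l$ consists of $B$ disjoint copies of the preceding cell, $k_l$ new basic sites and one switch. Its $t_l=Bk_{l-1}+k_l$ ports are the old and the new basic sites. Its core has size
\[
M_l=\max\left\{M_*,\;t_l^{24},\;\lceil(12/\epsilon_l)^{12}\rceil\right\}.
\]

By Eq.~(\ref{switch}) and continuity, we can choose $p$ so that $P^f({\rm on})=3\epsilon_l/8$ in the \emph{whole} free cell at $K_0$. We then replace the bonds of the switch by bundles of chains as above. The tuning is repeated at each level, so the errors do not accumulate. Since $1/M_l\le M_l^{-1/12}\le\epsilon_l/12$,
\begin{equation}
\frac{\epsilon_l}{4}\le P^f({\rm on})\le\frac{\epsilon_l}{2},\qquad
P^{f,w}({\rm mixed})\le\frac{\epsilon_l}{4}. \label{tune}
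\end{equation}

Wiring the basic sites multiplies the weight of a configuration by $q^{1-i}$, where $i$ is the number of clusters meeting them. Here $i=1$ when the switch is on, and $i=k_l$ when it is off. Therefore
\begin{equation}
P^w({\rm off})\le\frac{P^w({\rm off})}{P^w({\rm on})}
=\epsilon_l^2\,\frac{P^f({\rm off})}{P^f({\rm on})}\le4\epsilon_l . \label{wired}
\end{equation}

Let $\Delta_l=U_l^w-U_l^f$ be the difference of the wired and free means of $X$ at $K_0$. The two measures are ordered and distinct, so $\Delta_l>0$. A switch which is on imposes the wired condition on each subcell, and one which is off imposes the free condition. Every other condition gives a mean between $U_{l-1}^f$ and $U_{l-1}^w$. The bonds of the switch make a nonnegative contribution to $\Delta_l$. Hence Eqs.~(\ref{tune}) and (\ref{wired}) give
\begin{align}
\Delta_l&\ge B\left[P^w({\rm on})-P^f({\rm not\ off})\right]\Delta_{l-1}\nonumber\\
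&\ge B(1-5\epsilon_l)\Delta_{l-1}. \label{delta}
\end{align}
Start from a level beyond which $5\epsilon_l<1$. Since $\sum\epsilon_l<\infty$, we obtain $\liminf B^{-l}\Delta_l>0$.

The number $x_l\le CM_l^8$ grows at most polynomially in $l$, so $\tau_0<\infty$. Adding a bond or a site changes $\ln Z$ by a bounded amount, whence $|\ln Z_l-B\ln Z_{l-1}|\le Cx_l$. Thus the free and wired potentials have a common limit, and
\begin{equation}
|\psi_l^{f,w}-\psi|\le C\left(\tau_l+k_lB^{-l}\right). \label{conv}
\end{equation}
They are convex in $\ln v$. All limit points of their derivatives at $K_0$ therefore lie between the one-sided derivatives of $\psi$, and
\begin{equation}
\psi'(K_0+)-\psi'(K_0-)\ge\liminf B^{-l}\Delta_l>0 . \label{jump}
\end{equation}
Together with Theorem 1, this proves the criterion.

\begin{theorem}
Let $q>2$, $B\ge2$ and $k_l\ge2$. There is a hierarchical lattice with these parameters and a latent heat if and only if $\sum_lq^{-k_l/2}<\infty$. When the series converges, one can take identical subcells, all $J_e=1$, polynomially bounded $x_l$, and any prescribed transition point $K_0>0$.
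\end{theorem}

\section{Critical indexes and order parameter}

Suppose now that $k_l\le k$ and that the $x_l$ are bounded. Write $\Lambda=\Lambda(k)$, so that $\sqrt B\le\Lambda<B$. Then $D_j\le C\Lambda^j$ by Eq.~(\ref{rec}), and $\tau_j\le CB^{-j}$. In Eq.~(\ref{mod}) choose $j$ with $\Lambda^{-j-1}<|K-K'|\le\Lambda^{-j}$. Each term is at most $C(\Lambda/B)^j$, so
\begin{equation}
|\psi'(K)-\psi'(K')|\le C|K-K'|^\theta,\quad
\theta=\frac{\ln B}{\ln\Lambda}-1 . \label{holder}
\end{equation}

To test this bound, take the lattice of Sec.~III with $k_l=k$ for $l\ge1$, and with $q$ so large that
\[
\Lambda_*=B\left(1-5q^{-(k-1)/2}\right)>1 .
\]
Its $x_l$ are bounded, and $\Delta_l\ge c\Lambda_*^l$ by Eq.~(\ref{delta}). Suppose that $\psi'$ is H\"older continuous with exponent $\theta'$. Bound the derivatives of the convex functions $\psi_l^{f,w}$ by difference quotients with step $h$ in $\ln v$. By Eq.~(\ref{conv}),
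\[
B^{-l}\Delta_l\le C\left(h^{\theta'}+B^{-l}/h\right).
\]
The choice $h=B^{-l/(1+\theta')}$ gives $\Delta_l\le CB^{l/(1+\theta')}$. Hence $\theta'\le\ln B/\ln\Lambda_*-1$. As $q\to\infty$, this bound and $\theta$ are both of order $q^{-(k-1)/2}$. Thus we have the following.

\begin{theorem}
If $k_l\le k$ and the $x_l$ are bounded, Eq.~(\ref{holder}) holds for all $q>0$ and all couplings. In particular, an energy singularity $|K-K_c|^{1-\alpha}$ must have
\[
\alpha\le2-\frac{2\ln B}{\ln[B+B(B-1)\rho(k)]}<1 .
\]
For fixed $B$ and $k$, the best H\"older exponent valid for all such lattices is of order $q^{-(k-1)/2}$ as $q\to\infty$.
\end{theorem}

For pure bond substitution we can also treat the order parameter. We follow the matrix method used for parallel chains in Ref.~\onlinecite{T} and for $q=1$ in Ref.~\onlinecite{ABMT}. Let $q\ge1$ and $J_e=1$. The generator may be any connected graph with $B$ oriented bonds, without loops or bridges, whose two basic sites are not adjacent. A cell of level $l$ is equivalent to a bond of weight $v_l$, where $v_0=e^K-1$ and $v_{l+1}=R(v_l)$. Here $R=qZ_{\rm open}/Z_{\rm closed}$ is evaluated on the generator, so
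\[
\frac{d\ln R}{d\ln v}=\Bigl\langle\sum\omega_e\Bigr\rangle_{\rm open}-\Bigl\langle\sum\omega_e\Bigr\rangle_{\rm closed}.
\]

By the FKG inequality the two conditional laws have a monotone coupling (compare Ref.~\onlinecite{GP}). The coupled configurations always differ, and they differ in at least two bonds when the smaller one is empty. So the derivative exceeds 1. Moreover $R=O(v^2)$ at small $v$, and $R\ge cv^2$ at large $v$. Hence $R(v)/v$ increases from 0 to $\infty$. There is exactly one positive fixed point $v_c=e^{K_c}-1$, and $\kappa=R'(v_c)>1$.

Let $W_l$ be the wired mean number of inner sites connected to the basic sites. Comparison of boundary conditions gives $W_{l+1}\le BW_l+C$, so $\mu=\lim B^{-l}W_l$ exists. It is nondecreasing in $K$, and for integer $q\ge2$ it is proportional to the spontaneous magnetization.

Introduce $\bm s_l=(s_l^0,s_l^1,s_l^2)$. Here $s_l^0$ is the mean number of inner sites connected to the basic sites of an open cell. The other two components are the mean numbers connected to the first and to the second basic site of a closed cell. Given which subcells are open, their interiors are independent. Therefore
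\[
\bm s_{l+1}=\hat T(v_l)\bm s_l+\bm b(v_l),\qquad\bm s_0=0 .
\]
The bounded positive vector $\bm b$ counts the attached inner sites of the generator. The three columns of $\hat T$ count, on average, the attached open bonds, the closed bonds with first end attached, and the closed bonds with second end attached. Each entry is identically zero or is positive and smooth in $v$.

The configurations with one closed bond show that $T_{01},T_{02}>0$. Those with one open bond show that $T_{10},T_{20}>0$. Also $T_{00}\ge2$. So $\hat T(v_c)$ has a leading eigenvalue $\lambda\ge2$ with a positive eigenvector $\bm s$.

Put $\|\bm s\|=\max(s^0,s^1+s^2)$. Each bond contributes at most $\|\bm s\|$, so $\hat T$ increases this norm on positive vectors by a factor of at most $B$. The empty configuration has an unattached site, which gives $\lambda(s^1+s^2)<B\|\bm s\|$. If $\lambda\ge B$, this forces $s^1+s^2<s^0$. But an open generator has a closed bond with positive probability, so then $\lambda s^0<Bs^0$, a contradiction. Hence $\lambda<B$.

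Let $K$ be slightly above $K_c$, and let $l_c$ be the first level at which $v_l-v_c$ exceeds a small fixed number. Up to this level $v_l-v_c$ grows geometrically, so $\sum_{l<l_c}(v_l-v_c)\le C$. The ratios $(v_{l+1}-v_c)/(v_l-v_c)$ and the nonzero entries of $\hat T(v_l)$ differ from their critical values by factors $1+O(v_l-v_c)$. Since $\lambda>1$, it follows that
\[
\kappa^{l_c}\asymp(K-K_c)^{-1},\qquad s_{l_c}^i\asymp\lambda^{l_c},
\]
where $\asymp$ means equality up to bounded positive factors. For $l\ge l_c$ we have
\[
\|\bm s_{l+1}\|\le B\|\bm s_l\|+C,\qquad s_{l+1}^0\ge\frac{Bs_l^0}{(1+q/v_l)^{B}} .
\]
The second inequality keeps only the fully open generator. Beyond $l_c$ the $v_l$ grow at least geometrically, uniformly in $K$. So the product of the denominators is bounded, and the probability of an open cell tends to one. Thus $\mu\asymp(\lambda/B)^{l_c}$, and monotonicity gives $\mu=0$ for $K\le K_c$.

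\begin{theorem}
For every such generator and every $q\ge1$, the order parameter vanishes for $K\le K_c$. As $K\downarrow K_c$,
\[
\mu\asymp(K-K_c)^\beta,\qquad\beta=\frac{\ln(B/\lambda)}{\ln\kappa}>0 .
\]
\end{theorem}

\section{On a criterion for arbitrary graphs}

The condition $\bar z<4$ is neither sufficient nor necessary for the absence of latent heat. Subdivide every bond of a lattice from Theorem 2 into $m$ bonds. This adds an analytic term to $\psi$ and replaces $v$ by $v^{(m)}$, so the latent heat survives, although $\bar z\le2m/(m-1)$. Conversely, take as generator the complete graph on $n$ sites without the bond between its basic sites. Then $\bar z=2(B-1)/(n-2)$ is arbitrarily large, and Theorem 1 applies.

A criterion without a prescribed hierarchy can be stated in terms of treewidth. Consider any family of finite graphs in which all subgraphs with at most $n$ bonds have treewidth less than $w(n)$. Suppose that $q\ne1$ and that one can take
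\begin{equation}
w(n)=\frac{\ln\ln n}{9\ln Q}+C,\qquad n\ge4 . \label{tw}
\end{equation}

Branchwidth is at most treewidth plus one \cite{RS}. So the bonds of such a subgraph can be placed at the leaves of a tree with inner degrees three, each edge of which separates two sets sharing at most $w(n)$ sites. Give the bonds nonnegative weights, none above $2/3$ of the total. Then some tree edge leaves at most $2/3$ of the weight on each side. Otherwise we could direct all edges toward their heavier sides and reach a vertex whose three branches each carry less than $1/3$.

Let $\partial A$ now be the set of sites that $A$ shares with the other bonds of the graph, and put $k(A)=|\partial A|$. We split a set of $n\ge4$ bonds so as to balance both its size and its boundary, a familiar device in graph algorithms \cite{Fred}.

If $k(A)\ge3$, assign each boundary site to one of its bonds in $A$. Split $A$ into $F_1$ and $F_2$, each carrying at most $2/3$ of the assigned sites. Next split each $F_i$ by size into $F_i'$ and $F_i''$, each with at least a third of its bonds; if $F_i$ is a single bond, let $F_i''$ be empty. Label the parts so that $F_i'$ carries at least as many assigned sites as $F_i''$. Put
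\[
A_1=F_1'\cup F_2'',\qquad A_2=F_1''\cup F_2' .
\]
Each of these sets has at least $(n-1)/3$ bonds and carries at most $5/6$ of the assigned sites. They share at most $3w(n)$ sites. Therefore
\begin{equation}
|A_i|\ge n/4,\qquad k(A_i)\le\tfrac56k(A)+3w(n). \label{split}
\end{equation}
If $k(A)\le2$, a single split by size gives the same bounds.

Apply this procedure repeatedly, starting from the whole graph, for which $k=0$. The $j$-th ancestor of a piece with $n$ bonds has at most $4^jn$ bonds. Since $\ln\ln(4^jn)\le\ln\ln n+\ln(1+j)$, the two parts of the piece satisfy
\[
k(A_i)\le3\sum_{j\ge0}(5/6)^jw(4^jn)\le\frac{2\ln\ln n}{\ln Q}+C .
\]
So $1-\rho\ge c/\ln n$ for this split. Equations (\ref{corr}) and (\ref{split}) give
\[
\frac{D(A)^2}{|A|^2}\le\left(1-\frac{c}{\ln n}\right)\max_{i=1,2}\frac{D(A_i)^2}{|A_i|^2}.
\]

Follow the maximizing part until fewer than four bonds remain. This takes $r\ge\log_4n-1$ steps, and the piece $j$ steps from the end has at most $4^{j+1}$ bonds. Hence
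\[
\frac{D(A)^2}{|A|^2}\le a^2\prod_{j=1}^r\left(1-\frac{c}{j+1}\right)\to0
\]
as $n\to\infty$, uniformly in the family. Any graph with at least $n$ bonds is a disjoint union of such pieces with sizes in $[n,4n)$. Summing Eq.~(\ref{piece}) over them proves that the energies per bond are equicontinuous. Graphs with fewer than $n$ bonds cause no difficulty, since their energies are uniformly Lipschitz.

It remains to show that the order $\ln\ln n$ cannot be increased. The cores of Sec.~III have too large a treewidth for this purpose, so we use a binary tree of much smaller mean-field blocks. Let $q\ge3$ be an integer.

A block has $M$ spins with pair coupling $g/M$. Its Boltzmann factor is proportional to $\exp(gM|\bm m|^2/2)$, where $\bm m$ is the vector of color frequencies minus the uniform vector $\bm f$. Note that $|\bm m|\le1$. For $g<g_c$ the mean-field free energy has the unique global minimum $\bm m=0$. For $g>g_c$ its global minima lie on the $q$ segments
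\[
\bm m=s(\bm e_i-\bm f),\qquad\frac{q-2}{q-1}\le s\le1,
\]
where the $\bm e_i$ are the coordinate vectors. At $g_c$ both kinds occur, and there are no others \cite{CET}.

Put $\delta_0=(q-2)^2/[10q(q-1)]$. Call a block off if $|\bm m|\le\delta_0$, on with color $i$ if $\bm m$ is within $\delta_0$ of the $i$-th segment, and mixed otherwise. Then $|\bm m\cdot\bm m'|\le\delta_0$ if one of two blocks is off, and $\bm m\cdot\bm m'\ge8\delta_0$ if both are on with the same color.

By compactness and Stirling's formula there is $\eta>0$ such that, for large $M$, each of the following has probability at most $e^{-12\eta M}$: the block is mixed, for any $g\in[0,g_*]$; it is not off, for $g=0$; it is not on, for $g=g_*$.

A block of level $l$ has coupling parameter $g_l$ and size
\[
M_l=\left\lceil\frac{\ln(l+l_0)}{\eta\delta_0}\right\rceil,
\]
where $l_0$ is large. A cell of level $l$ consists of one such block, whose sites are basic, and, for $l\ge1$, of two cells of level $l-1$. Each of their top blocks is linked to the new one by the factor $\exp(\eta M_{l-1}\bm m\cdot\bm m')$, that is, by pair couplings $\eta/M_l$. The links change the weight of a block by a factor between $e^{-3\eta M_l}$ and $e^{3\eta M_l}$. So the three probabilities above are at most $e^{-6\eta M_l}$, whatever the neighboring spins.

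Let $z_l=e^{-\eta\delta_0M_l}\le(l+l_0)^{-1}$. By continuity we can choose $g_l\in(0,g_*)$ so that the top block of the free cell is on with probability $z_l^4$. By symmetry each color then has probability at least $z_l^4/q$.

Given the spins outside it, a subcell of level $l$ has its free law multiplied by the link factor. If the parent block is off, the top block of the subcell is therefore on with probability at most $z_l^4z_l^{-2}=z_l^2$. If the parent is on, that block is off with probability at most
\[
\frac{z_l^{-1}}{z_l^{-8}z_l^4/q}=qz_l^3 .
\]
Including the mixed case, a block fails to copy the state of an on or off parent with probability at most $(q+1)z_l^2$. The sum of these bounds is arbitrarily small for large $l_0$.

The top block of a wired cell is on, and that of a free cell is off with probability at least $1-2z_l^2$. Thus each block of level 0 is on in the wired cell, and off in the free cell, with probability at least $1-\delta_0$. Its mean value of $|\bm m|^2$ is at least $7\delta_0$ in the first case and at most $2\delta_0$ in the second.

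The fraction of ordered pairs of agreeing spins is $|\bm m|^2+1/q$. A bond is open with probability $v/(1+v)$ times the probability that its spins agree \cite{Grimmett}. So the mean numbers of open bonds in each of the $2^l$ lowest blocks differ by at least a positive constant.

Finally, replace each bond added at level $l$ by a long thread with exactly the same weight at $K=1$. The thread has $L_l=\lceil\exp\sqrt{l+l_0}\,\rceil$ sections in series, each made of $L_l$ parallel two-bond chains with $J_e=1$, followed by one bond with adjustable $J_e\in(0,1]$. The combined weight of the sections tends to infinity with $L_l$. For large $l_0$, all the required couplings are therefore attainable.

We have $x_l=O(M_l^2L_l^2)$, so $\tau_0<\infty$ and Eq.~(\ref{conv}) holds. In a monotone coupling, a thread which is open in only one of the two configurations contains a bond in which they differ. Hence $\Delta_l\ge c\,2^l$. For integer $q$ the potentials are convex in $K$, so Eq.~(\ref{jump}) gives a latent heat at $K=1$.

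A subgraph with $n$ bonds can traverse a thread of level $l$ only if $L_l\le n$. For such levels $M_l=O(\ln\ln n)$. Represent each traversed thread by one bond. The resulting graph has a tree decomposition whose bags consist of a block of one of these levels and, if needed, its parent. Its treewidth is thus $O(\ln\ln n)$. Restoring the threads glues series-parallel pieces along single bonds or at single sites, which cannot raise a treewidth that is at least two. Thus we have proved both parts of the last result.

\begin{theorem}
Under condition (\ref{tw}), the energies per bond of the graphs in the family are equicontinuous on compact subsets of $(0,\infty)$, uniformly in $J_e\in[0,1]$. In particular, $w(n)=o(\ln\ln n)$ excludes latent heat for every $q>0$. For each integer $q\ge3$ there is a family with $w(n)=O(\ln\ln n)$ and couplings in $(0,1]$ which has a latent heat.
\end{theorem}

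\section{Discussion and conclusions}

The results have a simple physical meaning. Reversing one spin of large coordination number may cost a great deal of energy, and this allows hierarchical lattices to order. But an interface between an ordered and a disordered region costs, on average over its two orientations, at most $\frac12(k-1)\ln q$ in units of temperature if the regions share $k$ sites. The series (\ref{crit}) is, up to a constant factor, the sum of the corresponding Boltzmann factors over all scales. When it diverges, the two phases cannot coexist. The absence of first-order transitions in Ref.~\onlinecite{T} is the case $k_l=2$ of this mechanism.

The criterion concerns classes of lattices: convergence of the series permits a latent heat but does not force one. We have proved its sharpness only for $q>2$, and we have not found the best constant in Eq.~(\ref{tw}). Theorem 4 cannot extend to all lattices of Theorem 1, since with noniterated bonds the order parameter may jump even for $q=1$ and $k_l=2$ \cite{BSZ}. Dilute crystals above the percolation threshold have much larger separators than Eq.~(\ref{tw}) allows. The rounding of their transitions in two dimensions is due to a different mechanism, the fluctuations of quenched disorder \cite{AW}.

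\end{document}
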